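# Shnol's theorem beyond the ground state: a necessary and sufficient condition on the majorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckus and Pinchover proved that a generalized eigenfunction dominated by an Agmon ground state has its eigenvalue in the spectrum. We determine exactly which positive supersolutions can replace the ground state, simultaneously for all perturbations of the potential that are form-small from below. The condition is the vanishing of a family of capacities. On complete manifolds with Ricci curvature bounded below we obtain such a characterization for bounded potentials. In $\mathbb R^d$ it says that the majorant does not grow exponentially, in arc length, along any curve.

## 1. Introduction

### Setting

Let $\Omega$ be a connected noncompact Riemannian manifold of dimension $d$, not necessarily complete. Let $dm=m\,dx$, with $m$ and $1/m$ locally bounded. Consider
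$$H=-\operatorname{div}(A\nabla)+V_0$$
on $L^2(m)$, where $A$ is measurable, symmetric and locally uniformly elliptic. All potentials belong to $L^p_{\rm loc}$ with $p>d/2$ and $p\ge1$. We assume that $H$ is bounded below. Operators are defined by closing their forms on $C_c^\infty(\Omega)$.

Products and lengths of gradients are taken with respect to $A$. Integrals are with respect to $m$ unless indicated, and $\|\cdot\|$ is the $L^2(m)$ norm. Functions are real; for a complex eigenfunction, take real and imaginary parts.

Put $\mathcal A=W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$, and let $\mathcal A_c$ be its compactly supported elements. A *generalized eigenfunction* of $H+V$ is a nonzero weak solution of $(H+V)u=\lambda u$ with $\lambda\in\mathbb R$. It lies in $\mathcal A$ by elliptic regularity.

### Known results

The following conditions are known to give $\lambda\in\sigma(H)$.

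1. **Subexponential growth.** This goes back to Shnol [Sh] and Simon [Si]. Boutet de Monvel, Lenz and Stollmann [BLS] treat strongly local Dirichlet forms, assuming $e^{-\varepsilon r}u\in L^2$ for all $\varepsilon>0$, where $r$ is the intrinsic distance.
2. **Domination by a ground state.** Beckus and Pinchover [BP, Theorem 1.1] assume $|u|\le\varphi$, where $\varphi$ is the ground state of a critical operator $H+W$ with $W$ bounded. This answered a conjecture in [DFP].
3. **Cut-off criteria.** Beckus and Devyver [BD, Theorem 1.3] unify and extend 1 and 2 in the present setting. They require a nested sequence of cut-offs satisfying a uniform Hardy inequality, such that $u$ is relatively small on the transition regions.

See [Be, §6.1] for a recent account. These results give sufficient conditions for $\lambda\in\sigma(H)$. To my knowledge, the majorants for which a Shnol theorem holds have not been characterized before, even in $\mathbb R^d$.

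### New results

A *majorant* is a nonzero $0\le\varphi\in\mathcal A$ with $(H+c)\varphi\ge0$ weakly for some constant $c$. Increase $c$ so that the form $Q$ of $H+c$ satisfies $Q[v]\ge\|v\|^2$.

Let $\mathcal H$ be the set of all $\omega\in L^1_{\rm loc}$, **of arbitrary sign**, such that $\int\omega v^2\le Q[v]$ on $C_c^\infty$. By approximation, this inequality then holds on $\mathcal A_c$. Fix a ball $B\Subset\Omega$. For $0<\delta<1$ define
$$\operatorname{Cap}_\delta(\varphi)=\inf\Big\{\int\varphi^2\big(|\nabla\chi|^2-\delta\omega\chi^2\big)_+\ :\ \chi\in\mathcal A_c,\ \chi\ge1\text{ on }B,\ \omega\in\mathcal H\Big\}.$$
Let $\operatorname{cap}_\delta(\varphi)$ be the same infimum with $\omega\equiv1$. Since $1\in\mathcal H$, we have $\operatorname{Cap}_\delta\le\operatorname{cap}_\delta$.

Call a potential $V$ *admissible* if $H+V+c'\ge\beta(H+c)$ as forms on $C_c^\infty$, for some $\beta>0$ and $c'\in\mathbb R$. This includes every $V$ bounded below, and every $V$ whose negative part has relative form bound less than $1$. Put
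$$\rho(\lambda)=\inf_{s\in\sigma(H+V)}\frac{|s-\lambda|}{s+c'} .$$
Thus $\rho(\lambda)=0$ exactly when $\lambda\in\sigma(H+V)$.

**Theorem A.** *For a majorant $\varphi$ the following are equivalent.*

* **(a)** *$\operatorname{Cap}_\delta(\varphi)=0$ for all $\delta\in(0,1)$.*
* **(b)** *For every admissible $V$ and every generalized eigenfunction $u$ of $H+V$ with $|u|\le\varphi$, the eigenvalue $\lambda$ lies in $\sigma(H+V)$.*
* **(c)** *For all such $V$ and $u$, either $u$ is in the domain of $H+V$, or $\lambda\in\sigma_{\rm ess}(H+V)$.*

*If (a) fails, there are an admissible $V\in L^\infty_{\rm loc}$ and a solution $0<u\le\varphi$ of $(H+V)u=0$ with $\inf\sigma(H+V)>0$.*

*If $\operatorname{Cap}_\delta(\varphi)=0$ for a single $\delta$, then for $V,u,\lambda$ as in (b),*
$$\rho(\lambda)\le C\sqrt\delta,\qquad C=C(\beta,\lambda+c').\tag{1.1}$$

A ground state as in [BP] is a majorant with $\inf_\chi\int\varphi^2|\nabla\chi|^2=0$. So the theorem of [BP] is the case $\omega=0$, $V=0$ of (a)⇒(b).

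Condition (a) also holds if $e^{-\varepsilon r}\varphi\in L^2$ for all $\varepsilon>0$, where $r\ge0$ is proper and $|\nabla r|\le1$. To see this, take $\omega=1$ and multiples of $e^{-\sqrt\delta r}\min\{1,(R-r)_+\}$, and let $R\to\infty$. The inequality behind Theorem A also contains the theorem of [BD]; see Remark 3.3.

**Theorem B.** *Let $\Omega$ be complete with Ricci curvature bounded below, let $H=-\Delta$ with the Riemannian measure, and let $\log\varphi$ be Lipschitz. The following are equivalent.*

* **(i)** *$\operatorname{cap}_\delta(\varphi)=0$ for all $\delta\in(0,1)$.*
* **(ii)** *For every $V\in L^\infty$, every generalized eigenfunction of $-\Delta+V$ with $|u|\le\varphi$ has its eigenvalue in $\sigma(-\Delta+V)$.*

*For $\Omega=\mathbb R^d$ they are also equivalent to:*

* **(iii)** *There is no $1$-Lipschitz curve $\xi:[0,\infty)\to\mathbb R^d$ with $\liminf_{s\to\infty}s^{-1}\log\varphi(\xi(s))>0$.*

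Example 6.1 gives a $\varphi$ satisfying (iii) that grows exponentially and is dominated by no ground state.

For subcritical operators, [BP, Corollary 1.3] assumes $|u|\le G$, where $G$ is the Green function. We obtain the optimal power of $G$.

**Corollary C.** *Let $W$ be bounded and $H+W$ subcritical, with minimal Green function $G=G(\cdot,x_0)$. Let $h\in\mathcal A$ be any positive supersolution of $H+W$. Let $u$ be a generalized eigenfunction of $H+V$, with $V$ admissible. Suppose that for every $\varepsilon\in(0,\frac12)$,*
$$|u|\le C_\varepsilon\,G^{1/2-\varepsilon}h^{1/2+\varepsilon}\quad\text{outside a compact set.}$$
*Then $\lambda\in\sigma(H+V)$. No fixed $\varepsilon$ suffices in general.*

### Method

Cutting off $u$ and using Weyl's criterion for forms is the method of [BLS, BP, BD]. We add two steps. First, if $\lambda$ is outside the spectrum, the least supersolution above $|u|$ has a spectral gap. Second, by convex duality, the capacities detect exactly whether some function below $\varphi$ has such a gap. A regularization then turns that function into a solution.

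## 2. Preliminaries

By the Allegretto–Piepenbrink theorem [Ag], the equation $(H+c)h_0=0$ has a positive continuous solution. Replace $m$ by $h_0^2m$, and $u,\varphi$ by $u/h_0,\varphi/h_0$. This preserves spectra, admissibility, $\mathcal H$ and the capacities. In Sections 2–5 we may therefore assume
$$L:=H+c=-\operatorname{div}(A\nabla),\qquad Q[v]=\|\nabla v\|^2\ge\|v\|^2 .$$
Then $Q$ is a regular Dirichlet form. Write $D$ for its domain and $\|v\|_Q=Q[v]^{1/2}$. The space $\mathcal A_c$ is a core for $Q$ and for the form of $H+V$.

In Sections 2–4, a *supersolution* is a nonzero $0\le S\in\mathcal A$ with $LS\ge0$. The weak Harnack inequality [HKM, Ch. 3] gives, for each compact $K$,
$$\operatorname{ess\,inf}_K S\ge c_K\int_BS,\tag{2.1}$$
with $c_K>0$ independent of $S$. In particular $1/S\in\mathcal A$.

For $f,v\in\mathcal A$ and $\chi\in\mathcal A_c$, the product rule gives
$$Q(\chi f,v)-Q(f,\chi v)=\int\nabla\chi\cdot(f\nabla v-v\nabla f),\tag{2.2}$$
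$$Q[\chi f]=\|f\nabla\chi\|^2+Q(f,\chi^2f).\tag{2.3}$$
Both identities remain true when a potential is added to $Q$.

For supersolutions $S,S'$ and $v\in\mathcal A_c$, we obtain
$$\|S\nabla(v/S)\|\le\|v\|_Q,\qquad \|v\nabla\log(S/S')\|\le2\|v\|_Q.\tag{2.4}$$
The first inequality follows from (2.3). The second follows from the first, because $S\nabla(v/S)=\nabla v-v\nabla\log S$. It is the Hardy inequality of the supersolution construction [DFP]. Note that $S'=1$ is allowed.

For nonzero $0\le\psi\in\mathcal A$, define the *gap*
$$\gamma(\psi)=\inf\Big\{\frac{\|\psi\nabla\chi\|^2}{Q[\chi\psi]}:\chi\in\mathcal A_c,\ \chi\psi\ne0\Big\}.$$

We use quasi-continuous representatives and the following facts from [FOT, §§2.1–2.2]. An a.e. inequality between quasi-continuous functions holds quasi-everywhere (q.e.). A convergent sequence in $D$ has a q.e. convergent subsequence. A positive Radon measure $\mu$ has *finite energy* if $v\mapsto\int v\,d\mu$ is $\|\cdot\|_Q$-bounded on $C_c^\infty$. Such a measure charges no set of capacity zero. For $\alpha\ge0$ there is then a unique $U_\alpha\mu\in D$ with
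$$Q(U_\alpha\mu,v)+\alpha\int (U_\alpha\mu)\,v=\int v\,d\mu\qquad(v\in D).$$
It is nonnegative and increasing in $\mu$. We write $U=U_0$.

If $S$ is a supersolution, $LS$ is a positive Radon measure. For $0\le\zeta\in C_c^\infty$ the measure $\zeta LS$ has finite energy, since it acts by $v\mapsto Q(S,\zeta v)$.

**Lemma 2.1.** *Let $S$ be a supersolution.*

1. *If $v\in D$, then $z=(v-S)_+\in D$ and $Q[z]+\int z\,d(LS)\le Q(v,z)$.*
2. *Let $\mu$ have finite energy. If $\mu\le LS$, or if $U_\alpha\mu\le S$ holds $\mu$-a.e., then $U_\alpha\mu\le S$.*

*Proof.* For $v\in C_c^\infty$ we have $z\in\mathcal A_c$, and part 1 holds with equality. In general, take $v_k\in C_c^\infty$ converging to $v$ in $D$ and q.e. The corresponding $z_k$ are bounded in $D$ and converge to $z$ weakly and q.e. Part 1 follows from lower semicontinuity and Fatou's lemma.

With $v=U_\alpha\mu$, part 1 gives $Q[z]+\int z\,d(LS)\le\int z\,d\mu<\infty$. Either hypothesis of part 2 forces $z=0$. ∎

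## 3. Sufficiency

Let $V$ be admissible and $u$ a generalized eigenfunction of $H+V$. Put $T=H+V+c'$ and $\Lambda=\lambda+c'$, and let $t\ge\beta Q$ be the form of $T$. For $f\in D(t)$ put
$$\mathcal R(f)=\sup\Big\{\big|t(f,v)-\Lambda\textstyle\int fv\big|:v\in\mathcal A_c,\ t[v]\le1\Big\}.$$
By the spectral theorem,
$$\mathcal R(f)=\|(1-\Lambda T^{-1})T^{1/2}f\|\ge\rho(\lambda)\,t[f]^{1/2}.\tag{3.1}$$

**Proposition 3.1.** *Let $M$ be a supersolution and $\chi\in\mathcal A_c$. Let $\eta\in\mathcal A$ satisfy $0\le\eta\le1$, $\eta|u|\le M$, and $\eta=1$ a.e. on $\{\nabla\chi\ne0\}$. Assume $\|v\nabla\eta\|\le b\|v\|_Q$ for all $v\in\mathcal A_c$. Then*
$$\mathcal R(\chi u)\le C(1+b)\,\|M\nabla\chi\|,\qquad C=C(\beta,\Lambda).$$
*If $|u|\le M$, one may take $\eta=1$ and $b=0$.*

*Proof.* Let $v\in\mathcal A_c$. Put $g=v/M$ and $z=\eta^2gu$, so that $|z|\le|v|$. By (2.3) for $t$ and the equation for $u$,
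$$t[z]=\|u\nabla(\eta^2g)\|^2+\Lambda\|z\|^2 .$$
By (2.4),
$$\|u\nabla(\eta^2g)\|\le\|M\nabla g\|+2\|v\nabla\eta\|\le(1+2b)\|v\|_Q.$$
Hence $\|z\|_Q\le C(1+b)\|v\|_Q$.

Almost everywhere on $\{\eta=1\}$ we have $|u|\le M$ and
$$u\nabla v-v\nabla u=2uM\nabla g-M^2\nabla(z/M).$$
Since $\Lambda\int\chi uv=t(u,\chi v)$, formulas (2.2) and (2.4) give
$$\Big|t(\chi u,v)-\Lambda\int\chi uv\Big|\le\|M\nabla\chi\|\,\big(2\|v\|_Q+\|z\|_Q\big).$$
Finally, $\|v\|_Q^2\le t[v]/\beta$. ∎

**Lemma 3.2 (envelope).** *Let $\psi\in\mathcal A$ be nonzero with $0\le\psi\le\varphi$. There is a supersolution $M$ with $\psi\le M\le\varphi$ and*
$$\|\chi M\|_Q\le\|M\nabla\chi\|+\|\chi\psi\|_Q\qquad(\chi\in\mathcal A_c).\tag{3.2}$$

*Proof.* Choose an increasing sequence $\eta_n\in C_c^\infty$ with $0\le\eta_n\le1$ and $\eta_n\psi\neq0$, eventually equal to $1$ on each compact set. Let $M_n$ minimize $Q$ on $\{v\in D:v\ge\eta_n\psi\}$. Then $LM_n\ge0$.

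Let $S\ge\eta_n\psi$ be a supersolution and $z=(M_n-S)_+$. The function $M_n-z$ is a competitor, and Lemma 2.1 gives $Q[M_n-z]\le Q[M_n]-Q[z]$. Thus $M_n\le S$. It follows that $M_n\le\varphi$, so each $M_n$ is a supersolution, and then that $M_n\le M_{n+1}$.

Let $\zeta\in\mathcal A_c$ be supported in $\{\eta_n=1\}$. Both functions $M_n\pm s\zeta(M_n-\psi)$ are competitors for small $s$. Therefore
$$Q\big(M_n,\zeta(M_n-\psi)\big)=0.\tag{3.3}$$

Fix $\chi$ and take $n$ large. Put $X=\|\chi M_n\|_Q$, $e=\|M_n\nabla\chi\|$ and $Y=\|\chi\psi\|_Q$. Using (2.3), (3.3), (2.2) and (2.4) in turn,
$$X^2-e^2=Q(M_n,\chi^2\psi)=Q(\chi M_n,\chi\psi)-\int M_n^2\,\nabla\chi\cdot\nabla\frac{\chi\psi}{M_n}\le(X+e)Y.$$
Hence $X\le e+Y$.

Let $M=\lim M_n$. This bound shows that $M_n\to M$ weakly in $W^{1,2}_{\rm loc}$, so $M$ is a supersolution. Inequality (3.2) follows by lower semicontinuity. ∎

**Proof of (1.1).** Let $|u|\le\varphi$, and let $M$ be the envelope of $|u|$. We have $\|\chi|u|\|_Q=\|\chi u\|_Q$ and $\rho(\lambda)\le1+|\Lambda|/\beta$. So (3.1), (3.2) and Proposition 3.1 give $\rho(\lambda)\|\chi M\|_Q\le C\|M\nabla\chi\|$ for all $\chi\in\mathcal A_c$. That is,
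$$\rho(\lambda)\le C\,\gamma(M)^{1/2}.\tag{3.4}$$

Suppose $\gamma(M)>\delta$. Then every pair $(\chi,\omega)$ in the definition of the capacity satisfies
$$\int\varphi^2\big(|\nabla\chi|^2-\delta\omega\chi^2\big)_+\ge\|M\nabla\chi\|^2-\delta Q[\chi M]\ge(\gamma(M)-\delta)\int_BM^2>0.$$
Thus $\operatorname{Cap}_\delta(\varphi)=0$ implies $\gamma(M)\le\delta$, and (1.1) follows. ∎

**Proof of (a)⇒(c)⇒(b).** Assume (a). We have just shown that $\gamma(M)=0$. Suppose $\lambda\notin\sigma_{\rm ess}(H+V)$.

The kernel of $T-\Lambda$ is finite dimensional, so $\|\cdot\|_{L^2(K)}$ is a norm on it for some compact $K$. On its orthogonal complement, $t[f]^{1/2}\le C\mathcal R(f)$. Hence
$$t[f]^{1/2}\le C\big(\mathcal R(f)+\|f\|_{L^2(K)}\big)\qquad(f\in D(t)).$$
With Proposition 3.1 and (3.2), this yields
$$\|\chi M\|_Q+t[\chi u]^{1/2}\le C\big(\|M\nabla\chi\|+\|\chi\|_{L^2(K)}\big).\tag{3.5}$$

Choose $\chi_n$ with $\|\chi_nM\|_Q=1$ and $\|M\nabla\chi_n\|\to0$. Then $\chi_n$ is bounded in $L^2_{\rm loc}$ and $\nabla\chi_n\to0$ in $L^2_{\rm loc}$. A subsequence therefore converges in $L^2_{\rm loc}$ to a constant.

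By (3.5), this constant is nonzero and $t[\chi_nu]$ is bounded. So $u\in D(t)$, and the equation gives $u\in D(T)$. This proves (c), which clearly implies (b). ∎

**Remark 3.3 (the theorem of [BD]).** The cut-offs of [BD], after division by their reference function $\varphi$, satisfy $0\le\chi_n\le1$, $\chi_{n+1}=1$ on $\operatorname{supp}\chi_n$, and $\|v\nabla\chi_n\|\le C\|v\|_Q$. Apply (3.1) and Proposition 3.1 with $V=0$, $\chi=\chi_n$ and $\eta=\chi_{n+1}(1-\chi_{n-1})$.

The choice $M=\varphi\max_{\operatorname{supp}\eta}|u/\varphi|$ gives their criterion (i). For their criterion (ii), let $M$ minimize $Q$ above $\eta|u|$ and use
$$\|M\nabla\chi_n\|^2\le CQ[M]\le CQ[\eta u]=C\big(\|u\nabla\eta\|^2+(\lambda+c)\|\eta u\|^2\big).$$
In contrast, (3.4) requires neither nested cut-offs nor a Hardy inequality for them.

## 4. Necessity

**Lemma 4.1 (duality).** *If $\kappa:=\operatorname{Cap}_\delta(\varphi)>0$, there is a nonzero $\psi\in\mathcal A$ with $0\le\psi\le\varphi$ and $\gamma(\psi)\ge\delta$.*

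*Proof.* For a pair in the definition of the capacity, write $F(\chi,\omega)=|\nabla\chi|^2-\delta\omega\chi^2$.

*Step 1: convex combinations.* Let $F=\sum_{i=1}^ka_iF(\chi_i,\omega_i)$ be a convex combination. We claim that $\int\varphi^2F_+\ge\kappa$.

Take $0\le\eta\in C_c^\infty$ equal to $1$ on all the supports of the $\chi_i$. For $\tau>0$ put
$$R=\Big(\tau^2+\sum a_i\chi_i^2\Big)^{1/2},\quad j_0=\frac\tau R,\quad j_i=\frac{\sqrt{a_i}\,\chi_i}R,\quad J=\sum_{i=0}^k|\nabla j_i|^2 .$$
Since $\sum_{i\ge0}j_i^2=1$, the IMS localization formula holds pointwise:
$$\sum_{i\ge0}|\nabla(j_iv)|^2=|\nabla v|^2+Jv^2.$$
It shows that $\omega=\sum_{i\ge1}j_i^2\omega_i-J$ belongs to $\mathcal H$.

The function $\chi=\eta R$ is at least $1$ on $B$. Applying the same formula to $v=\chi$ gives
$$F+\tau^2|\nabla\eta|^2=F(\chi,\omega)+(1-\delta)J\chi^2\ge F(\chi,\omega).$$
Letting $\tau\to0$ proves the claim.

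*Step 2: separation.* By Step 1, the convex set $\operatorname{conv}\{\varphi^2F(\chi,\omega)\}+L^1_+$ misses the open ball of radius $\kappa$ in $L^1(m)$. The Hahn–Banach theorem gives $\theta\in L^\infty$ of norm $1$ with $\int\theta f\ge\kappa$ for all $f$ in this set. Necessarily $\theta\ge0$.

Put $\psi=\sqrt\theta\,\varphi$. Then $\psi\neq0$, and for all pairs $(\chi,\omega)$,
$$\|\psi\nabla\chi\|^2\ge\kappa+\delta\int\omega\,(\chi\psi)^2.\tag{4.1}$$

*Step 3: recovering the energy.* We use a version of the Donsker–Varadhan variational formula. On $L^1(m)$, set $I(f)=Q[\sqrt f]$ if $f\ge0$ and $\sqrt f\in D$, and $I(f)=\infty$ otherwise.

The functional $I$ is positively homogeneous. It is subadditive, because $|\nabla\sqrt{f+g}|^2\le|\nabla\sqrt f|^2+|\nabla\sqrt g|^2$. It is lower semicontinuous, because $Q$ is closed and $\|\sqrt f-\sqrt g\|^2\le\|f-g\|_{L^1}$. Thus $I$ is the supremum of the continuous linear functionals below it. Each of these is given by a bounded $\omega\in\mathcal H$.

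Taking the supremum in (4.1) gives $|\chi|\psi\in D$ and
$$\delta Q[|\chi|\psi]\le\|\psi\nabla\chi\|^2$$
whenever $\chi\ge1$ on $B$. In particular $\psi\in\mathcal A$.

For arbitrary $\chi\in\mathcal A_c$, apply this to $(|\chi|+\tau\eta)/\tau$, where $0\le\eta\in C_c^\infty$ equals $1$ on $B$. Multiply by $\tau^2$ and let $\tau\to0$. ∎

The function $\psi$ need not solve an equation with a locally bounded potential. The next lemma supplies the missing regularity.

**Lemma 4.2 (regularization).** *Let $M$ be a supersolution with $\gamma(M)>0$. There is a supersolution $u\le M$ with $Lu\in L^\infty_{\rm loc}$ and $\gamma(u)>0$.*

*Proof.* Put $\nu=LM$ and $\theta=1-\gamma(M)\in[0,1)$. By (2.3),
$$\int\frac{v^2}M\,d\nu\le\theta\,Q[v]\tag{4.2}$$
for $v\in\mathcal A_c$. By Fatou's lemma this extends to $v\in D$.

*Step 1: choice of scales.* Let $(\zeta_j)_{j\ge1}\subset C_c^\infty$ be a locally finite partition of unity, and put $\nu_j=\zeta_j\nu$. Make the following choices.

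* Choose compact sets $K_j$ disjoint from $\operatorname{supp}\zeta_j$, such that each compact set lies in all but finitely many $K_j$.
* By (2.1), choose $\varepsilon_j>0$ such that every supersolution $S$ with $\int_BS\ge\frac12\int_BM$ satisfies $S\ge2^{j+1}\varepsilon_j$ near $\operatorname{supp}\zeta_j$.
* Choose $\tau>0$ with $m(B)^{1/2}\tau/(1-\theta)\le\frac12\int_BM$.

Fix $j$ and let $n\to\infty$. By the spectral theorem, $r=U_n\nu_j=L(L+n)^{-1}U\nu_j$ tends to $0$ in $D$. Hence $\int r\,d\nu_j\to0$, and the set $E=\{r>\varepsilon_j\}$ satisfies $\nu_j(E)\to0$. By Lemma 2.1,
$$Q[U(1_E\nu_j)]=\int_EU(1_E\nu_j)\,d\nu_j\le\int_EM\,d\nu_j\to0 .$$

Outside $\operatorname{supp}\zeta_j$, the function $nr$ is a nonnegative subsolution of $L$. For test functions $v$ supported there, $\int nrv=-Q(r,v)\to0$. The local $L^1$–$L^\infty$ estimate for subsolutions [HKM, Ch. 3] shows that $nr\to0$ uniformly on $K_j$.

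We can therefore fix $n=n_j$ so that the corresponding $r_j$ and $E_j$ satisfy
$$\int r_j\,d\nu_j\le4^{-j},\qquad\|U(1_{E_j}\nu_j)\|_Q\le2^{-j}\tau,\qquad n_jr_j\le2^{-j}\ \text{ on }K_j.\tag{4.3}$$

*Step 2: removing the sets $E_j$.* Put $\nu''=\sum1_{E_j}\nu_j$ and $\nu'=\nu-\nu''$. On the closed set $\{q\in D:0\le q\le M\}$, consider the map
$$q\mapsto U\big((q/M)\nu'+\nu''\big).$$
By (4.2) and the Cauchy–Schwarz inequality, it is well defined and has Lipschitz constant at most $\theta$. It preserves the set by Lemma 2.1, since $(q/M)\nu'+\nu''\le\nu$. Its fixed point satisfies $\|q\|_Q\le\tau/(1-\theta)$.

Put $M_1=M-q$. Then
$$0\le M_1\le M,\qquad\int_BM_1\ge\tfrac12\int_BM,\qquad LM_1=(M_1/M)\,\nu'.$$
Thus $M_1$ is a supersolution. By (2.3) and (4.2), $\gamma(M_1)\ge1-\theta$.

*Step 3: smoothing.* Write $LM_1=\sum\mu_j$, where $\mu_j=(M_1/M)1_{\Omega\setminus E_j}\nu_j\le\nu_j$. Put $s_j=U_{n_j}\mu_j\le r_j$.

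We have $s_j\le\varepsilon_j\le2^{-j-1}M_1$ at $\mu_j$-almost every point. By Lemma 2.1, $s_j\le2^{-j-1}M_1$ throughout $\Omega$. Also $Q[s_j]\le\int s_j\,d\mu_j\le4^{-j}$, so $\sum s_j$ converges in $D$.

The function $u=M_1-\sum s_j$ satisfies
$$\tfrac12M_1\le u\le M_1,\qquad Lu=\sum_jn_js_j\ge0.$$
Each term of the last sum is locally bounded. By (4.3), so is the sum. Finally, (2.4) gives
$$\begin{aligned}\|\chi u\|_Q&\le\|u\nabla\chi\|+\|\chi M_1\nabla\log u\|\le\|u\nabla\chi\|+2\|\chi M_1\|_Q\\&\le\big(1+4\gamma(M_1)^{-1/2}\big)\|u\nabla\chi\|.\end{aligned}$$
So $\gamma(u)>0$. ∎

**End of the proof of Theorem A.** Suppose $\operatorname{Cap}_\delta(\varphi)>0$ for some $\delta$. Take $\psi$ from Lemma 4.1. By (3.2), its envelope $M$ satisfies $\gamma(M)\ge(1+\delta^{-1/2})^{-2}$.

Take $u\le M\le\varphi$ from Lemma 4.2, and put $V=c-Lu/u\in L^\infty_{\rm loc}$. Then $(H+V)u=0$. By (2.3), the form of $H+V$ at $v\in\mathcal A_c$ equals
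$$\|u\nabla(v/u)\|^2\ge\gamma(u)Q[v]\ge\gamma(u)\|v\|^2.\tag{4.4}$$
So $V$ is admissible and $\inf\sigma(H+V)>0$. Hence (b) fails. ∎

In general this $V$ cannot be chosen bounded. Take $H=-d^2/dx^2$ on $(0,\pi)$ and $\varphi=(\sin x)^{1/4}$. For bounded $V$, a solution dominated by $\varphi$ is a Dirichlet eigenfunction. But (b) fails for $u=\varphi$ and $V=-\frac3{16}\sin^{-2}x-\frac1{16}$, by the Hardy inequality $H\ge\frac14\sin^{-2}x+\frac14$.

For bounded potentials in arbitrary geometry, it is enough to test positive solutions.

**Proposition 4.3.** *Statement (b), restricted to bounded $V$, fails if and only if there are a bounded $V'$ and a solution $0<M\le\varphi$ of $(H+V')M=0$ with $\inf\sigma(H+V')>0$.*

*Proof.* Only the "only if" part needs proof. Let $V$ be bounded, $|u|\le\varphi$ and $\lambda\notin\sigma(H+V)$. By (3.4), the envelope $M$ of $\psi=|u|$ has $\gamma(M)>0$. Kato's inequality gives $L\psi\le C\psi$ with $C\ge0$.

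Use the notation of Lemma 3.2. Let $0\le v\in C_c^\infty$, take $n$ large, and put $y=(M_n-\psi)_+$ and $k=\varepsilon/(y+\varepsilon)$. By (3.3), $Q(M_n,v(1-k))=0$. Since $\nabla y\cdot\nabla k\le0$,
$$Q(M_n,v)=Q(\psi,vk)+Q(y,vk)\le C\int\psi v+\int k\,\nabla y\cdot\nabla v.$$
The last integral tends to $0$ as $\varepsilon\to0$, because $\nabla y=0$ a.e. on $\{y=0\}$. Letting $n\to\infty$ gives $0\le LM\le CM$. Now take $V'=c-LM/M$ and argue as in (4.4). ∎

## 5. Proof of Corollary C

Take $c\ge\sup W$, and let $a$ be the form of $H+W$. Fix a nonzero $0\le f\in C_c^\infty$, and let $g$ be its Green potential for $H+W$.

We use standard facts of criticality theory; see [DFP]. The function $g$ is comparable to $G$ outside a compact set. The quotient $s=g/h$ is bounded. Weighted geometric means of positive supersolutions are supersolutions. Finally, $g$ is the locally uniform increasing limit of the Dirichlet solutions $g_n\in\mathcal A_c$ of $(H+W)g_n=f$ on a smooth exhaustion.

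We first show that
$$\inf\Big\{\int gh\,|\nabla\chi|^2:\chi\in\mathcal A_c,\ \chi\ge1\text{ on }B\Big\}=0.\tag{5.1}$$
When $h$ is a solution and $s\to0$ at infinity, this is the criticality statement in [DFP]. The following argument needs neither assumption.

Put $s_n=g_n/h$. For $n>k$, (2.3) gives
$$\|h\nabla(s_n-s_k)\|^2\le a[g_n-g_k]=\int f(g_n-g_k).$$
Hence $h\nabla s_n\to h\nabla s$ in $L^2$.

Let $F\in C^1[0,\infty)$ satisfy $F(0)=0$ and $F=1$ on $[\frac12\operatorname{ess\,inf}_Bs,\infty)$. Put $\Theta(x)=\int_0^x\tau F'(\tau)^2d\tau$. Logarithmic cut-offs make $\Theta(\infty)$ arbitrarily small. Test the equation for $g_n$ with $h\Theta(s_n)$. Since $h$ is a supersolution,
$$\int h^2s_nF'(s_n)^2|\nabla s_n|^2\le a\big(hs_n,h\Theta(s_n)\big)\le\Theta(\infty)\int fh.$$
The left side has the same limit as $\int gh|\nabla F(s_n)|^2$. Also $F(s_n)=1$ on $B$ for large $n$. This proves (5.1).

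Now $\varphi_\varepsilon=\sqrt{gh}\,s^{-\varepsilon}$ is a majorant, and it dominates a nonzero multiple of $u$. By (2.4), $\omega=\frac14|\nabla\log s|^2$ belongs to $\mathcal H$. For $\tilde\chi=s^\varepsilon\chi$ we have
$$\varphi_\varepsilon^2\big(|\nabla\tilde\chi|^2-8\varepsilon^2\omega\tilde\chi^2\big)_+\le2gh\,|\nabla\chi|^2.$$
Since $s^\varepsilon$ has a positive lower bound on $B$, (5.1) gives $\operatorname{Cap}_{8\varepsilon^2}(\varphi_\varepsilon)=0$ for small $\varepsilon$. By (1.1), $\rho(\lambda)\le C\varepsilon$, with $C$ independent of $\varepsilon$. So $\rho(\lambda)=0$.

For sharpness, take $H=-\Delta$ on hyperbolic space $\mathbb H^d$, with $W=V=0$ and $h=1$. At infinity $G\asymp e^{-(d-1)r}$. The positive spherical function with eigenvalue $(d-1)^2(\frac14-\varepsilon^2)$ is comparable to $G^{1/2-\varepsilon}$ there. This eigenvalue lies below the spectrum $[(d-1)^2/4,\infty)$. ∎

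## 6. Proof of Theorem B

We discretize in the manner of Kanai. Let $X\subset\Omega$ be a maximal $1$-separated set. The balls $B_x=B(x,1)$, $x\in X$, cover $\Omega$. Write $|B_x|$ for the volume. The Ricci bound gives three facts, with uniform constants.

* A ball of radius $r$ contains at most $Ce^{Cr}$ points of $X$, and $|B_y|\le Ce^{Cd(x,y)}|B_x|$ (Bishop–Gromov).
* Balls of radius $4$ satisfy the $L^2$ Poincaré inequality [Bu].
* There are cut-offs $0\le\eta_x\le1$, equal to $1$ on $B_x$ and supported in $B(x,2)$, with $|\nabla\eta_x|+|\Delta\eta_x|\le C$ [CC, Theorem 6.33].

### (i)⇒(ii)

The function $\tilde\varphi=\sum_x\varphi(x)\eta_x$ is comparable to $\varphi$ and satisfies $|\Delta\tilde\varphi|\le C\tilde\varphi$. So it is a majorant, and $\operatorname{Cap}_\delta(\tilde\varphi)\le C\operatorname{cap}_\delta(\varphi)=0$. Apply Theorem A.

### (ii)⇒(i)

Suppose $\operatorname{cap}_\delta(\varphi)>0$. In Step 1 of Lemma 4.1 take all $\omega_i=1$. Since $\chi^2\ge\sum a_i\chi_i^2$, we have $F+\tau^2|\nabla\eta|^2\ge F(\chi,1)$. Step 2 and the last paragraph of that proof then give a nonzero measurable $w$ with $0\le w\le\varphi^2$ and
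$$\delta\int w\chi^2\le\int w|\nabla\chi|^2\qquad(\chi\in\mathcal A_c).\tag{6.1}$$
We smooth $w$ while keeping an inequality of this kind.

Put $a_x=\int_{B_x}w$. For finitely supported $f$ on $X$, let
$$\partial f(x)=\max\{|f(y)-f(x)|:y\in X,\ d(x,y)\le3\}.$$
The function $\chi=\sum f(y)\eta_y/\sum\eta_y$ satisfies $|\chi-f(x)|+|\nabla\chi|\le C\,\partial f(x)$ on $B_x$. Thus (6.1) gives
$$\sum a_xf(x)^2\le C\sum a_x\,\partial f(x)^2.\tag{6.2}$$

For a large constant $N$ put $b_x=\sum_ye^{-Nd(x,y)}a_y>0$. Then
$$a_x\le b_x\le C\varphi(x)^2|B_x|,\qquad b_x\le e^{Nd(x,x')}b_{x'}.$$
Fix $y\in X$ and let $S_y=\sum_xe^{-Nd(x,y)}|f(x)-f(y)|^2<\infty$. Each $x\ne y$ has a point $x'\in X$ with $d(x,x')\le3$ and $d(x',y)\le d(x,y)-1$. Each $x'$ is used at most $C_0$ times, with $C_0$ independent of $N$. Hence
$$S_y\le2\sum_xe^{-Nd(x,y)}\partial f(x)^2+2C_0e^{-N}S_y.$$
For large $N$ the last term can be absorbed. Together with (6.2), this gives
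$$\sum b_xf(x)^2\le C\sum_ya_y\big(f(y)^2+S_y\big)\le C\sum b_x\,\partial f(x)^2.\tag{6.3}$$

Put $u=\sum_x(b_x/|B_x|)^{1/2}\eta_x$. Then $u^2\asymp b_x/|B_x|$ on $B(x,4)$. Consequently $0<u\le C\varphi$, and $V=\Delta u/u$ is bounded.

Given $\chi\in\mathcal A_c$, let $f(x)$ be its mean on $B_x$. The Poincaré inequality gives
$$\int_{B_x}u^2|\chi-f(x)|^2+b_x\,\partial f(x)^2\le C\int_{B(x,4)}u^2|\nabla\chi|^2.$$
Sum over $x$ and use (6.3) to get $\int u^2\chi^2\le C\int u^2|\nabla\chi|^2$. Since $(-\Delta+V)u=0$, this says that $-\Delta+V\ge1/C$. A small multiple of $u$ contradicts (ii).

### (i)⇒(iii) in $\mathbb R^d$

By the equivalence just proved, (i) does not depend on $B$. Take $B=B(0,1)$.

Suppose a curve as in (iii) exists. After adding an initial segment, we may assume $\xi(0)=0$ and $\varphi(\xi(s))^2\ge ae^{\varepsilon s}$ for all $s$, with $a>0$ and $0<\varepsilon<1$. In particular $\xi(s)\to\infty$. Put
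$$w(x)=\int_0^\infty e^{\varepsilon s}1_B(x-\xi(s))\,ds.$$
Every $s$ contributing to this integral satisfies $e^{\varepsilon s}\le C\varphi(x)^2$. Hence $w\le C\varphi^2$.

For Lipschitz $f$ with compact support in $[0,\infty)$, expanding $\int e^{\varepsilon s}(f'+\frac\varepsilon2f)^2\ge0$ gives
$$\int_0^\infty e^{\varepsilon s}\Big(f'^2-\frac{\varepsilon^2}4f^2\Big)ds\ge\frac\varepsilon2f(0)^2.$$
Apply this to $f(s)=\chi(\xi(s)+y)$, with $\chi\in C_c^\infty$, and integrate over $y\in B$:
$$\int w\Big(|\nabla\chi|^2-\frac{\varepsilon^2}4\chi^2\Big)\ge\frac\varepsilon2\int_B\chi^2.$$
This extends to $\chi\in\mathcal A_c$ by approximation. Therefore $\operatorname{cap}_{\varepsilon^2/4}(\varphi)>0$.

### (iii)⇒(i) in $\mathbb R^d$

Fix $0<\varepsilon<\frac12$ and $0<a<\varphi(0)$. Call a $1$-Lipschitz curve $\xi:[0,\ell]\to\mathbb R^d$ *good* if $\xi(0)=0$ and $\varphi(\xi(s))\ge ae^{\varepsilon s}$ on $[0,\ell]$.

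By (iii) and the Arzelà–Ascoli theorem, the durations $\ell$ of good curves are bounded. The set $\Gamma$ of their pairs $(\xi(\ell),\ell)$ is then compact, and it contains $(0,0)$. Define
$$k(r)=e^{-2\varepsilon r}\min\{1,(2-r)_+\},\qquad\chi(x)=\max_{(y,\ell)\in\Gamma}e^{-2\varepsilon\ell}k(|x-y|).$$
The function $\chi$ is Lipschitz, has compact support, and is at least $e^{-2\varepsilon}$ on $B$.

Let $x$ be a point of differentiability with $\chi(x)>0$. For any maximizer $(y,\ell)$, the function $e^{-2\varepsilon\ell}k(|\cdot-y|)$ touches $\chi$ from below at $x$. So its local Lipschitz constant bounds $|\nabla\chi(x)|$. There are two cases.

* Some maximizer has $|x-y|<1$. Then $|\nabla\chi(x)|\le2\varepsilon\chi(x)$.
* Every maximizer has $1\le|x-y|<2$. Take one, and extend its curve by the segment from $y$ to $x$. The extended curve is not good, since otherwise $(x,\ell+|x-y|)$ would be a maximizer. Hence $\varphi<ae^{\varepsilon(\ell+2)}$ somewhere on the segment, and $\varphi(x)\le Cae^{\varepsilon\ell}$. Also $|\nabla\chi(x)|\le Ce^{-2\varepsilon\ell}$ and $\ell\ge|x|-2$. Thus $\varphi(x)|\nabla\chi(x)|\le Cae^{-\varepsilon|x|}$.

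The constants do not depend on $a$. It follows that
$$\operatorname{cap}_{4\varepsilon^2}(\varphi)\le Ca^2\int e^{-2\varepsilon|x|}dx.$$
Let $a\to0$. This completes the proof of Theorem B. ∎

**Example 6.1.** Put $r_n=(2n)!$ and $R_n=(2n+1)!$ for $n\ge2$. Define a curve $Z\subset\mathbb R^2$, starting at $0$, by repeating the following moves for $n=2,3,\dots$:

1. go radially out to radius $R_n$;
2. follow that circle counterclockwise through an angle $\pi/2$;
3. go radially back to radius $r_n$;
4. follow that circle counterclockwise through an angle $\pi/2$.

Let
$$\log\varphi(x)=\max_{z\in Z}\big(|z|/100-|x-z|\big)_+ .$$
This function is $1$-Lipschitz, and $1\le\varphi(x)\le e^{|x|/100}$, with equality on the right along $Z$.

The set $\{\varphi>1\}$ is a tube around $Z$. A $1$-Lipschitz curve along which $\varphi\to\infty$ eventually stays in this tube. For all large $n$ it must therefore pass the turn at radius $R_n$, and afterwards the turn at radius $r_n$. At the latter moment $s\ge R_n/2$, while $\log\varphi\le r_n$. Since $r_n/R_n\to0$, condition (iii) holds.

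So $|u|\le\varphi$ implies $\lambda\in\sigma(-\Delta+V)$ for every bounded $V$. Yet $\varphi$ equals $e^{|x|/100}$ somewhere on every closed curve surrounding the origin. Moreover $\int_Z\varphi^{-2}ds<\infty$. The Cauchy–Schwarz inequality along the translates $Z+y$, $y\in B$, then bounds $\int\varphi^2|\nabla\chi|^2$ below by a positive constant whenever $\chi\ge1$ on $B$. Hence no ground state of any critical operator $-\Delta+W$ dominates $\varphi$.
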